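\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Anisotropic conductivity from power densities\\ in dimension $n\ge 3$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monard and Bal proved that a $C^{1,\alpha}$ conductivity tensor $\gamma=\tau\tg$, $\det\tg=1$, in dimension $n\ge3$ is locally reconstructible from finitely many power densities $\nabla u_i\cdot\gamma\nabla u_j$. The reconstruction is explicit and stable, and it costs one derivative for $\tg$ and none for $\tau$. We give a short proof of this theorem. When $n$ solutions are used as coordinates, the reconstruction formulas follow from one product rule and the symmetry of a Hessian. The rank conditions they require are met by prescribing the derivatives of solutions exactly at a point, which takes one duality argument. The proof uses $n+3$ solutions (five if $n=3$) in place of $2n-1$, the least number that the rank conditions allow. We also derive the global stability estimates.
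\end{abstract}

\section{Introduction}

Coupling electrical measurements with ultrasound gives access to the power dissipated at each point of a conducting body \cite{ABCTF,GS}. The resulting hybrid inverse problem is far more stable than Calder\'on's problem, in which only boundary data are known. To describe it, let $X\subset\R^n$, $n\ge3$, be a bounded connected Lipschitz domain. Let $\Sigma(X)$ be the set of measurable symmetric tensors $\gamma$ on $X$ such that $\kappa^{-1}I\le\gamma\le\kappa I$ for some $\kappa\ge1$. A boundary condition $g\in H^{1/2}(\partial X)$ generates the solution $u$ of
\begin{equation}\label{eq:cond}
Lu:=\nabla\cdot(\gamma\nabla u)=0\quad\text{in }X,\qquad u|_{\partial X}=g,
\end{equation}
and the \emph{power densities} of a family of solutions are the functions $H_{ij}=\nabla u_i\cdot\gamma\nabla u_j$.

\begin{problem}\label{pb}
Find finitely many boundary conditions whose power densities determine $\gamma$, and estimate the error on $\gamma$ by the error on the data.
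\end{problem}

For isotropic tensors, inversion formulas were obtained in dimension two in \cite{CFGK}, in dimension three in \cite{BBMT}, and in all dimensions in \cite{MBiso}. Anisotropic tensors in the plane were treated in \cite{MB2}. For $n\ge3$, Monard and Bal \cite{MB} gave explicit formulas under two rank conditions. Their main theorem states that, for every $C^{1,\alpha}$ tensor, these conditions can be met near any point. Bal, Guo and Monard \cite{BGMlin} then showed on the linearized problem that the loss of a derivative in these formulas is optimal.

The proof in \cite{MB} has three parts. An equation for the determinant of $\gamma$ is obtained by applying Hodge calculus to a dual coframe. Linear constraints on the anisotropy come from a separate computation with two-forms, and are solved by summing generalized cross products over all subfamilies of constraints. Finally, as in \cite{BU}, the rank conditions are reached by successive approximations: the coefficients are frozen, the solutions are corrected on shrinking balls, and a Runge approximation is upgraded to the $C^2$ norm. Monard and Rim \cite{MR} later rewrote the algebra for $n=3$ in vector notation, referring to \cite{MB} for the last part.

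This note replaces these arguments by two observations. First, in the coordinates $y=(u_1,\dots,u_n)$ the conductivity is the \emph{measured} matrix $(H_{ij})$ times a scalar, and its columns are divergence free. One product rule then yields the equation for the determinant together with the constraints, and stability becomes a perturbation estimate for the kernel of a matrix. Second, the first and second derivatives of a solution at a point can be prescribed exactly, subject only to the equation at that point. It is therefore enough to check the rank conditions at one point, on three matrices of our choice. The only substantial results we quote are the interior Schauder estimate and unique continuation, both of which are also used in \cite{MB}.

The rank conditions and the reconstruction formulas below are those of \cite{MB}; what changes is the proof. Both observations have precedents. The divergence-free form of a conductivity in harmonic coordinates is known in homogenization, see Owhadi and Zhang \cite{OZ}. The control of $2$-jets by duality and unique continuation appears in Belishev and Vakulenko \cite[Section 3]{BV} for three-dimensional manifolds, and the duality is the one behind Lax's approximation theorem \cite{Lax}. Recent versions for smooth coefficients are in \cite[Appendix A]{CLLT} and \cite{QL}. We give a complete proof for $C^{1,\alpha}$ coefficients.

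\section{Statement of the main results}\label{sec:statement}

As in \cite{MB}, write $\gamma=\tau\tg$ with $\tau=(\det\gamma)^{1/n}$. Matrices carry the inner product $\ip MN=\tr(MN^T)$, and $e_1,\dots,e_n$ is the canonical basis of $\R^n$. For a vector-valued function $\mu$, we denote by $\nabla\mu$ the matrix with columns $\nabla\mu_i$.

\subsection{Local reconstruction algorithms}

\paragraph{The rank conditions:}
Let $u_1,\dots,u_{n+l}$ be solutions of \eqref{eq:cond}, let $\bH=(H_{ij})_{i,j\le n+l}$, and let $\Omega\subset X$ be open. Throughout we assume that
\begin{equation}\label{R0}\tag{R0}
u_i\in C^1(\Omega)\quad(1\le i\le n+l),\qquad \bH\in W^{1,\infty}(\Omega).
\end{equation}
The first requirement is automatic for H\"older continuous $\gamma$. For rougher tensors it is a hypothesis, tacit in \cite{MB}, where the gradients are differentiated and their determinant is taken to have constant sign. Set
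\[
U=(u_1,\dots,u_n),\qquad P=\nabla U,\qquad B=\gamma P,\qquad H=P^TB=(H_{ij})_{i,j\le n}.
\]
The matrix $H$ is measured. The matrix $B$, whose columns $B_i$ are the currents, is unknown. The first rank condition is
\begin{equation}\label{R1}\tag{R1}
\det H\ge c_0>0\quad\text{in }\Omega .
\end{equation}
Since $\det H=\tau^n(\det P)^2$, it says that $\nabla u_1,\dots,\nabla u_n$ are uniformly independent. We write $H^{-1}=(H^{ij})$. For $1\le a\le l$, the vector $h_a=(H_{i,n+a})_{i\le n}=P^T\gamma\nabla u_{n+a}$ is measured, and hence so are
\begin{equation}\label{eq:Z}
\mu_a:=H^{-1}h_a=P^{-1}\nabla u_{n+a}\qquad\text{and}\qquad Z_a:=\nabla\mu_a .
\end{equation}
At almost every point of $\Omega$, the data thus define a linear map on $n\times n$ matrices,
\[
\T M=\Big(\ip M{Z_a},\ \ip M{Z_aH(e_pe_q^T-e_qe_p^T)}\Big)_{1\le a\le l,\ 1\le p<q\le n}.
\]
The equation $\T M=0$ means that, for every $a$, the matrix $Z_a^TM$ is traceless and $HZ_a^TM$ is symmetric. The second rank condition is
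\begin{equation}\label{R2}\tag{R2}
\T\text{ has at least $n^2-1$ singular values}\ \ge c_1>0\quad\text{a.e. in }\Omega .
\end{equation}
Up to the values of the constants, \eqref{R1} and \eqref{R2} are conditions (5) and (11) of \cite{MB}; see Appendix \ref{app}.

\paragraph{Reconstruction of $\tg$ and $\tau$:}

\begin{proposition}[Reconstruction formulas]\label{prop:formulas}
Let $\gamma\in\Sigma(X)$ and assume \eqref{R0} and \eqref{R1}. Then $\tau$ is locally Lipschitz in $\Omega$, and almost everywhere $\T B=0$ and
\begin{equation}\label{eq:formulas}
\tg=\frac{BH^{-1}B^T}{\det(BH^{-1}B^T)^{1/n}},\qquad
\nabla\log\tau=\frac1n\nabla\log\det H+\frac2n\sum_{i,j=1}^n(B_i\cdot\nabla H^{ij})\,B^{-T}He_j .
\end{equation}
\end{proposition}

Both right-hand sides are unchanged when $B$ is multiplied by a nonzero scalar, and \eqref{R2} implies $\ker\T=\R B$. The algorithm is therefore to \emph{take any nonzero solution of the linear system $\T M=0$ and substitute it for $B$ in \eqref{eq:formulas}.} On a connected set this determines $\gamma$ up to a constant factor. The factor cannot be found without boundary values, since $(c\gamma,c^{-1/2}u_i)$ and $(\gamma,u_i)$ produce the same data.

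\begin{proposition}[Local stability; {\cite[Proposition 2.2]{MB}}]\label{prop:stab}
Let $\gamma,\gamma'\in\Sigma(X)$ have ellipticity constant $\kappa$. For each, take $n+l$ solutions satisfying \eqref{R0} and \eqref{R1}, with data of norm at most $K$ in $W^{1,\infty}(\Omega)$. If the first family satisfies \eqref{R2}, then
\begin{equation}\label{eq:stab}
\|\tg-\tg'\|_{L^\infty(\Omega)}+\|\nabla(\log\tau-\log\tau')\|_{L^\infty(\Omega)}\le C\|\bH-\bH'\|_{W^{1,\infty}(\Omega)},
\end{equation}
where $C$ depends only on $n,l,\kappa,K,c_0,c_1$.
\end{proposition}

\paragraph{Local reconstructibility:}
The main theorem says that the rank conditions can always be met.

\begin{theorem}[Local reconstructibility; {\cite[Theorem 2.5]{MB}}]\label{thm:local}
Let $\gamma\in\Sigma(X)\cap C^{1,\alpha}(\overline X)$ with $0<\alpha<1$, and let $l=\min(n-1,3)$. For every $x_0\in\overline X$ there are a ball $D$ centered at $x_0$ and $n+l$ boundary conditions whose solutions belong to $C^2(\overline X)$ and satisfy \eqref{R0}, \eqref{R1} and \eqref{R2} in $\Omega=D\cap X$. Consequently $\tg$ and $\nabla\log\tau$ are reconstructed in $\Omega$ by \eqref{eq:formulas}, with the stability \eqref{eq:stab}.
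\end{theorem}

\begin{remark}
The proof in \cite{MB} takes $l=n-1$. The value $\min(n-1,3)$ is the smallest for which \eqref{R2} can hold. Indeed, $\T$ has $l(1+n(n-1)/2)$ components, and this is less than $n^2-1$ when $l=1$, and when $l=2$ and $n\ge4$.
\end{remark}

\subsection{Global reconstructions}

Consider $m$ boundary conditions whose solutions satisfy \eqref{R0} in all of $X$, and the following properties.
\begin{itemize}
\item[(G1)] At each point of $X$, some $n$ of the solutions satisfy $\det H\ge c_0$.
\item[(G2)] $X$ is covered by open sets on each of which the solutions, suitably reordered, satisfy \eqref{R1} and \eqref{R2} with the same constants.
\end{itemize}
Membership in the admissibility set $\mathcal G_\gamma^m$ of \cite{MB} gives (G1), and adjoining an element of their set $\mathcal A_\gamma^{m,l}$ gives (G2). By Theorem \ref{thm:local} and compactness, every $C^{1,\alpha}(\overline X)$ tensor in $\Sigma(X)$ admits a finite family with both properties.

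\begin{theorem}[Global reconstructibility; {\cite[Theorem 2.7]{MB}}]\label{thm:global}
Let $\gamma,\gamma'\in\Sigma(X)$ have ellipticity constant $\kappa$. Suppose that the same $m$ boundary conditions satisfy {\rm(G1)} for both tensors, with data of norm at most $K$ in $W^{1,\infty}(X)$.
\begin{enumerate}
\item If $\tg,\tg'$ have norm at most $K$ in $W^{1,\infty}(X)$, then
\[
\|\log\tau-\log\tau'\|_{W^{1,\infty}(X)}\le C\big(\|\bH-\bH'\|_{W^{1,\infty}(X)}+\|\tg-\tg'\|_{W^{1,\infty}(X)}\big).
\]
\item If {\rm(G2)} holds for $\gamma$, then
\[
\|\tg-\tg'\|_{L^\infty(X)}+\|\log\tau-\log\tau'\|_{W^{1,\infty}(X)}\le C\|\bH-\bH'\|_{W^{1,\infty}(X)}.
\]
\end{enumerate}
The constant $C$ depends only on $X,m,\kappa,K,c_0$ and, in the second case, $c_1$.
\end{theorem}

\paragraph{Outline:}
Section \ref{sec:local} contains the whole proof of Theorem \ref{thm:local}, including Propositions \ref{prop:formulas} and \ref{prop:stab}. Section \ref{sec:global}, which is not needed for that theorem, proves Theorem \ref{thm:global}. In the stability proofs, $O(\delta)$ denotes a quantity bounded by $C\delta$, and $c,C$ are positive constants with the dependence stated above.

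\section{Local reconstruction formulas}\label{sec:local}

\subsection{Derivation of the formulas}

\begin{proof}[Proof of Proposition \ref{prop:formulas}]
By \eqref{R0} and \eqref{R1}, $y=U(x)$ is a $C^1$ coordinate system near any point of $\Omega$. We have $\nabla=P\nabla_y$ and $dx=\rho\,dy$, where $\rho=|\det P|^{-1}$. Changing variables in the weak form of \eqref{eq:cond}, we see that every solution $u$ satisfies
\begin{equation}\label{eq:y}
\nabla_y\cdot(\rho H\nabla_yu)=0 .
\end{equation}
The coordinates $y_i$ are solutions, so the columns of $\rho H$ are divergence free. For every Lipschitz vector field $\mu$, the product rule therefore gives, in the sense of distributions,
\begin{equation}\label{eq:key}
\nabla_y\cdot(\rho H\mu)=\rho\tr(H\nabla_y\mu)=\rho\,\ip B{\nabla\mu},
\end{equation}
where we used $H=B^TP$. We apply this identity twice.

First take $\mu=\mu_a$, which equals $\nabla_yu_{n+a}$ by \eqref{eq:Z}. The left-hand side vanishes by \eqref{eq:y}, so $\ip B{Z_a}=0$. Moreover $Z_a=P\,\nabla_y^2u_{n+a}$, so that $HZ_a^TB=H(\nabla_y^2u_{n+a})H$ is symmetric. Hence $\T B=0$.

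Next take $\mu=H^{-1}e_j$. Then \eqref{eq:key} reads $\partial_{y_j}\rho=\rho\sum_iB_i\cdot\nabla H^{ij}$. Thus $\rho$ is locally Lipschitz, and
\[
\nabla\log\rho=\sum_{i,j}(B_i\cdot\nabla H^{ij})\,Pe_j .
\]
Formulas \eqref{eq:formulas} now follow from $\gamma=BH^{-1}B^T$, $\tau^n=\rho^2\det H$ and $P=B^{-T}H$.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Let $\delta=\|\bH-\bH'\|_{W^{1,\infty}(\Omega)}$ and write \eqref{eq:formulas} as $(\tg,\nabla\log\tau)=\Phi(B,H,\nabla H)$. The function $\Phi$ is smooth on the open set where $B$ is invertible and $H$ is positive definite. Since $|P|^2\le\kappa\tr H$ and $(\det P)^2\ge\kappa^{-n}c_0$, its arguments stay in a fixed compact subset of that set, for both tensors. In particular, the left-hand side of \eqref{eq:stab} is at most $C$, and we may assume that $\delta$ is small.

At almost every point, $\T B'=(\T-\T')B'=O(\delta)$. Let $tB$ be the orthogonal projection of $B'$ on $\R B=\ker\T$. By \eqref{R2},
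\[
c_1|B'-tB|\le|\T B'|=O(\delta).
\]
For small $\delta$ we get $t\ne0$ and, $\Phi$ being Lipschitz near the compact set,
\[
\Phi(B,H,\nabla H)=\Phi(tB,H,\nabla H)=\Phi(B',H',\nabla H')+O(\delta).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

Extend $\gamma$ to a symmetric, uniformly elliptic $C^{1,\alpha}$ tensor on the closure of an open ball $Y\supset\overline X$. Let $D_r$ be the ball of center $x_0$ and radius $r$, with $r$ so small that $\overline{D_r}\subset Y$. We use two classical facts.
\begin{itemize}
\item \emph{Interior Schauder estimate} \cite[Chapters 6 and 8]{GT}. If $u\in H^1(D_r)$ and $Lu=f\in C^{0,\beta}(\overline{D_r})$ with $0<\beta\le\alpha$, then $u\in C^2(D_r)$ and
$\|u\|_{C^2(D_{r/2})}\le C_r(\|u\|_{L^2(D_r)}+\|f\|_{C^{0,\beta}(D_r)})$. The same holds on any other ball in $Y$.
\item \emph{Unique continuation} \cite{GL}. For Lipschitz $\gamma$, an $H^1_{\rm loc}$ solution of $Lw=0$ in a connected open set that vanishes on a nonempty open subset vanishes identically.
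\end{itemize}

\paragraph{Step 1. Prescribing derivatives at a point:}

\begin{lemma}\label{lem:jets}
If $\varphi$ is smooth and $L\varphi(x_0)=0$, there is a solution $u\in C^2(\overline X)$ of $Lu=0$ in $X$ with the same gradient and Hessian as $\varphi$ at $x_0$.
\end{lemma}

\begin{proof}
We may assume that $\varphi\in C_c^\infty(Y)$. Let $G:H^{-1}(Y)\to H^1_0(Y)$ be the inverse of $L$. We look for $u=Gf$ with $f\in C_c^\infty(Y\setminus\overline X)$. The pairs $(\nabla u(x_0),\nabla^2u(x_0))$ obtained in this way form a subspace of a finite-dimensional space. It thus suffices to show that any linear form $\lambda(u)=b\cdot\nabla u(x_0)+\ip A{\nabla^2u(x_0)}$ that vanishes on all these solutions also vanishes on $\varphi$.

For $f\in C_c^{0,\alpha}(Y)$, put $\Lambda(f)=\lambda(Gf)$. The Schauder estimate and the boundedness of $G$ give
\begin{equation}\label{eq:Lambda}
|\Lambda(f)|\le C\|f\|_{C^{0,\alpha/2}(Y)},\qquad\text{and}\qquad |\Lambda(f)|\le C_r\|f\|_{H^{-1}(Y)}\quad\text{if }f|_{D_r}=0 .
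\end{equation}
Let $Y_r=Y\setminus\overline{D_r}$, a connected set. By the second bound and the Hahn--Banach theorem, there is $w\in H^1_0(Y)$ such that $\Lambda(f)=\int wf$ for all $f\in C_c^{0,\alpha}(Y_r)$. For $\psi\in C_c^\infty(Y_r)$ we have $\int w\,L\psi=\lambda(\psi)=0$, so $Lw=0$ in $Y_r$. By the assumption on $\lambda$, $w=0$ in the nonempty open set $Y_r\setminus\overline X$. Unique continuation gives $w=0$ in $Y_r$. As $r$ is arbitrarily small, $\Lambda(f)=0$ whenever $f$ vanishes near $x_0$.

Now take $f=L\varphi$ and $\chi_r(x)=\chi((x-x_0)/r)$, where $\chi\in C_c^\infty(\R^n)$ equals $1$ near $0$. Since $f(x_0)=0$, the function $\chi_rf$ is $O(r^\alpha)$ in the supremum norm and is bounded in $C^{0,\alpha}$. It therefore tends to $0$ in $C^{0,\alpha/2}$ as $r\to0$. By the first bound in \eqref{eq:Lambda},
\[
\lambda(\varphi)=\Lambda(f)=\Lambda(\chi_rf)\longrightarrow0 .\qedhere
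\]
\end{proof}

\paragraph{Step 2. Choice of the Hessians:}
The next lemma has a counterpart for current densities, where two additional solutions are enough \cite{BGMcur}.

\begin{lemma}\label{lem:Q}
For $l=\min(n-1,3)$ there are traceless symmetric matrices $Q_1,\dots,Q_l$ with the following property: if $Q_aN$ is traceless and symmetric for every $a$, then $N\in\R I$.
\end{lemma}

\begin{proof}
Choose pairwise independent vectors $z_1,\dots,z_n\in\R^2$ with sum zero. For instance, take $z_i=(1,t_i)$ for $i<n$ and $z_n=(1-n,0)$, where the $t_i$ are distinct, nonzero and of sum zero; this is possible because $n\ge3$. Let $Q_1$ and $Q_2$ be the diagonal matrices formed by the first and second coordinates of the $z_i$. The symmetry of $Q_1N$ and $Q_2N$ reads $N_{ij}z_i=N_{ji}z_j$, so $N$ is diagonal.

If $n=3$, the trace conditions give $\sum N_{ii}z_i=0$. Every linear relation among $z_1,z_2,z_3$ is a multiple of $\sum z_i=0$, so the $N_{ii}$ are equal. If $n\ge4$, let $Q_3$ have zeros on the diagonal and ones elsewhere. The symmetry of $Q_3N$ gives $N_{ii}=N_{jj}$.
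\end{proof}

\paragraph{Step 3. Conclusion:}
Any gradient can be prescribed in Lemma \ref{lem:jets}, since $L\varphi(x_0)=0$ can be arranged by adding a multiple of $|x-x_0|^2$ to a linear function. Choose $u_1,\dots,u_n$ such that $P(x_0)=\gamma(x_0)^{-1/2}$. Then $H(x_0)=I$. Choose $u_{n+1},\dots,u_{n+l}$ such that, at $x_0$,
\[
\nabla u_{n+a}=0,\qquad \nabla^2u_{n+a}=PQ_aP^T .
\]
The lemma allows this because $\tr(\gamma PQ_aP^T)=\tr Q_a=0$. The boundary conditions are the traces of these $n+l$ solutions.

Differentiating $\nabla u_{n+a}=P\mu_a$ at $x_0$, where $\mu_a=0$, gives $\nabla^2u_{n+a}=Z_aP^T$. Hence $Z_a=PQ_a$ at $x_0$, and there $\T M=0$ means that every $Q_aP^TM$ is traceless and symmetric. By Lemma \ref{lem:Q}, $P^TM\in\R I$. So $\T$ has rank at least $n^2-1$ at $x_0$. The data are of class $C^1$, so $\det H$ and the singular values of $\T$ are continuous near $x_0$. Conditions \eqref{R1} and \eqref{R2} therefore hold in a neighborhood of $x_0$, and Theorem \ref{thm:local} is proved. \qed

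\section{Global questions}\label{sec:global}

We now prove Theorem \ref{thm:global}. In either part, let $\delta$ be a positive number larger than the factor multiplying $C$ on the right-hand side; it suffices to bound the left-hand side by $C\delta$. By (G1) and \eqref{eq:formulas}, $\log\tau$ and $\log\tau'$ are bounded in $W^{1,\infty}(X)$, so we may assume that $\delta$ is small. Then $\det H'\ge c_0/2$ wherever $\det H\ge c_0$. The total energies $E=\int_X\tr\bH$ and $E'=\int_X\tr\bH'$ satisfy $E,E'\ge c$ and $E'-E=O(\delta)$. We also recall that $|f(x)-f(x')|\le C\|\nabla f\|_{L^\infty(X)}|x-x'|$ on the Lipschitz domain $X$.

\subsection{Reconstruction of the full tensor}

We start with part 2. Proposition \ref{prop:stab}, applied on each set of the cover, gives $\tg'-\tg=O(\delta)$ and $\nabla\log(\tau'/\tau)=O(\delta)$ in $X$. Hence $\log(\tau'/\tau)=s+O(\delta)$ for some constant $s$, and
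\[
e^{s-C\delta}\gamma\le\gamma'\le e^{s+C\delta}\gamma .
\]
Solutions minimize the energy among functions with the same trace, so $e^{s-C\delta}E\le E'\le e^{s+C\delta}E$. Therefore $s=O(\delta)$. \qed

\subsection{Reconstruction of $\tau$ when $\tg$ is known}

We turn to part 1. Let $\bP=[\nabla u_1|\dots|\nabla u_m]$ and $f=|\bP-\bP'|+\delta$.

\paragraph{Propagation of the error:}
Work near a point, with $n$ solutions for which $\det H$ and $\det H'$ are at least $c_0/4$. By $\tau^n=\det H/(\det P)^2$ and by \eqref{eq:formulas} with $B=\tau\tg P$, both $\tau$ and $\nabla\tau$ are smooth functions of $(P,H,\nabla H,\tg)$, and these arguments stay in a fixed compact set. It thus suffices to prove that $\sup_Xf=O(\delta)$.

Since $\gamma$ is Lipschitz, $U\in H^2_{\rm loc}$ \cite[Theorem 8.8]{GT}. Put $\Gamma_{pqr}=\partial_p\partial_qU\cdot H^{-1}\partial_rU$. Differentiating $\gamma^{-1}=PH^{-1}P^T$ gives
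\[
\Gamma_{pqr}+\Gamma_{prq}=R_{pqr}:=\partial_p(\gamma^{-1})_{qr}-\partial_qU\cdot(\partial_pH^{-1})\partial_rU .
\]
As for Christoffel symbols, the symmetry of $\Gamma$ in $p,q$ yields $2\Gamma_{pqr}=R_{pqr}+R_{qrp}-R_{rpq}$. This determines $\nabla^2U$, because the vectors $H^{-1}\partial_rU$ form a basis. It is the coordinate form of the system that \cite{MB} derives from Koszul's formula.

The other columns of $\bP$ are the vectors $P\mu_a$. So $\nabla\bP$ is a smooth function of $(\bP,\bH,\nabla\bH,\tg,\nabla\tg)$, and the same function serves for $\gamma'$. It follows that $\bP$ and $\bP'$ are Lipschitz on $\overline X$ and that $|\nabla f|\le Cf$ almost everywhere. Thus $\nabla\log f$ is bounded, and $\sup f\le C\inf f$. It remains to find one point where $f=O(\delta)$.

\paragraph{The error at a boundary point:}
At almost every point of $\partial X$ there is a unit normal $\nu$, and the columns of $\bP'-\bP$ are parallel to $\nu$ because the traces agree. Put $\omega=(\nu\cdot\tg\nu)^{1/2}$, $b=\bP^T\tg\nu/\omega$ and $b'=\bP'^T\tg\nu/\omega$. Then $\bP'-\bP=\nu(b'-b)^T/\omega$, and consequently
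\[
b'b'^T-bb^T=\bP'^T\tg\bP'-\bP^T\tg\bP=\Big(\frac1{\tau'}-\frac1\tau\Big)\bH+O(\delta).
\]
By (G1), $\bH\ge cI$ on a subspace of dimension $n\ge3$. Testing on a unit vector of this subspace orthogonal to $b$ and $b'$ gives $\tau'-\tau=O(\delta)$. Hence $b'b'^T-bb^T=O(\delta)$. This matrix is the symmetric part of $(b'-b)(b'+b)^T$, so
\begin{equation}\label{eq:bb}
|b'-b|\,|b'+b|=O(\delta).
\end{equation}
After subtracting constants, the boundary conditions $g=(g_1,\dots,g_m)$ satisfy $|g|\le C$. Green's formula gives
\[
c\le E+E'=\int_{\partial X}g\cdot(\bP^T\gamma\nu+\bP'^T\gamma'\nu)=\int_{\partial X}\tau\omega\,g\cdot(b+b')+O(\delta).
\]
For small $\delta$, it follows that $|b+b'|\ge c$ on a subset of $\partial X$ of positive measure. There \eqref{eq:bb} gives $b'-b=O(\delta)$, hence $f=O(\delta)$. \qed

\appendix
\section{Linear algebra: the two forms of the rank condition}\label{app}

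We check that \eqref{R2} agrees with condition (11) of \cite{MB}. The matrices $Z_a$ and $Z_aH(e_pe_q^T-e_qe_p^T)$, which are the rows of $\T$, form up to sign the family used there. For a set $J$ of $n^2-1$ rows, their cross product $N_J$ is a matrix orthogonal to them whose norm is the volume they span. The condition in \cite{MB} is a positive lower bound on
\[
\mathcal F=\sum_J\det(N_JH^{-1}N_J^T)^{1/n}.
\]
Since $\T B=0$, each $N_J$ is a multiple of $B$, possibly zero. Since $BH^{-1}B^T=\gamma$, the corresponding term equals $\tau|N_J|^2/|B|^2$. The numbers $|N_J|^2$ are the principal minors of order $n^2-1$ of $\T\T^T$, a matrix of rank at most $n^2-1$. If $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values of $\T$, we obtain
\[
\mathcal F=\tau|B|^{-2}(\sigma_1\cdots\sigma_{n^2-1})^2 .
\]
Under \eqref{R0} and \eqref{R1}, $\sigma_1$ is bounded and $\tau|B|^{-2}$ lies between two positive constants. So $\mathcal F$ is bounded away from zero exactly when $\sigma_{n^2-1}$ is.

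\begin{thebibliography}{99}\small

\bibitem{ABCTF} H. Ammari, E. Bonnetier, Y. Capdeboscq, M. Tanter and M. Fink, \emph{Electrical impedance tomography by elastic deformation}, SIAM J. Appl. Math. 68 (2008), 1557--1573.

\bibitem{BBMT} G. Bal, E. Bonnetier, F. Monard and F. Triki, \emph{Inverse diffusion from knowledge of power densities}, Inverse Probl. Imaging 7 (2013), 353--375.

\bibitem{BGMcur} G. Bal, C. Guo and F. Monard, \emph{Inverse anisotropic conductivity from internal current densities}, Inverse Problems 30 (2014), 025001; arXiv:1303.6665.

\bibitem{BGMlin} G. Bal, C. Guo and F. Monard, \emph{Linearized internal functionals for anisotropic conductivities}, Inverse Probl. Imaging 8 (2014), 1--22; arXiv:1302.3354.

\bibitem{BU} G. Bal and G. Uhlmann, \emph{Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions}, Comm. Pure Appl. Math. 66 (2013), 1629--1652.

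\bibitem{BV} M. I. Belishev and A. F. Vakulenko, \emph{On algebraic and uniqueness properties of 3d harmonic quaternion fields}, arXiv:1901.09201.

\bibitem{CFGK} Y. Capdeboscq, J. Fehrenbach, F. de Gournay and O. Kavian, \emph{Imaging by modification: numerical reconstruction of local conductivities from corresponding power density measurements}, SIAM J. Imaging Sci. 2 (2009), 1003--1030.

\bibitem{CLLT} C. I. C\^arstea, T. Liimatainen, Y.-H. Lin and W. Trad, \emph{The conformal Poisson embedding method for the anisotropic Calder\'on problem with a potential}, arXiv:2610.13592.

\bibitem{GL} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986), 245--268.

\bibitem{GS} B. Gebauer and O. Scherzer, \emph{Impedance-acoustic tomography}, SIAM J. Appl. Math. 69 (2008), 565--576.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

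\bibitem{Lax} P. D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. 9 (1956), 747--766.

\bibitem{MB2} F. Monard and G. Bal, \emph{Inverse anisotropic diffusion from power density measurements in two dimensions}, Inverse Problems 28 (2012), 084001.

\bibitem{MBiso} F. Monard and G. Bal, \emph{Inverse diffusion problems with redundant internal information}, Inverse Probl. Imaging 6 (2012), 289--313.

\bibitem{MB} F. Monard and G. Bal, \emph{Inverse anisotropic conductivity from power densities in dimension $n\ge3$}, Comm. Partial Differential Equations 38 (2013), 1183--1207; arXiv:1208.6029. Numbering refers to the arXiv version.

\bibitem{MR} F. Monard and D. Rim, \emph{Imaging of isotropic and anisotropic conductivities from power densities in three dimensions}, Inverse Problems 34 (2018), 075005; arXiv:1711.03137.

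\bibitem{OZ} H. Owhadi and L. Zhang, \emph{Metric-based upscaling}, Comm. Pure Appl. Math. 60 (2007), 675--723; arXiv:math/0505223.

\bibitem{QL} \emph{The anisotropic Calder\'on problem for quasilinear elliptic equations with local data}, preprint, arXiv:2612.50962.

\end{thebibliography}

\end{document}
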